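# Isotropic matroids have vertical connectivity below 0.604n, and qubit codes have distance below 0.302n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brijder and Traldi proved that the isotropic matroid of a graph on $n\ge7$ vertices has vertical connectivity less than $n$. Equivalently, the graph is locally equivalent to one with a vertex of degree less than $(n-1)/2$. For large $n$ we improve these bounds to $0.604n$ and $0.302n$. The best explicit constants previously available, which come from coding theory, were about $0.6322$ and $0.3161$. More generally, we prove that every sufficiently long qubit code, including degenerate and nonadditive codes, has relative distance less than $0.302$. This improves Rains's constant $(3-\sqrt3)/4\approx0.3170$.

## 1. Introduction

Let $G$ be a graph on $n$ vertices, with loops allowed, and let $\mathsf A$ be its adjacency matrix over $\mathbb F_2$. The *isotropic matroid* $M[IAS(G)]$ is the binary matroid represented by $(I\mid\mathsf A\mid\mathsf A+I)$. Write $\kappa(G)$ for its vertical connectivity. Write $\delta_{\rm loc}(G)$ for the least degree of a vertex in a graph locally equivalent to $G$.

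The main theorem of Brijder and Traldi [5] states that $\kappa(G)<n$ for $n\ge7$, or equivalently that $\delta_{\rm loc}(G)<(n-1)/2$.

### Previous results

The number $\delta_{\rm loc}(G)+1$ is the minimum distance of a self-dual additive quaternary code. Moreover $\kappa(G)\le2\delta_{\rm loc}(G)+1$ for $n\ge7$ (see Section 2). Bounds on codes therefore apply to both parameters. Up to $o(n)$ terms, they give the following.

| Source | $\delta_{\rm loc}(G)\le$ | $\kappa(G)\le$ |
|---|---|---|
| Brijder–Traldi [5] | $n/2$ | $n$ |
| Cattanéo–Perdrix [6] | $3n/8$ | $3n/4$ |
| Rains, shadow bound [11, 12] | $n/3$ | $2n/3$ |
| Rains [13] | $0.3170n$ | $0.6340n$ |
| Quaternary linear programming bound [9, 1]; see also [3] | $\approx0.3161n$ | $\approx0.6322n$ |
| **This paper** | $\mathbf{0.302}\,n$ | $\mathbf{0.604}\,n$ |

In the other direction, there are arbitrarily large graphs with $\delta_{\rm loc}(G)\ge0.189n$ [8].

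The linear programming bounds for classical binary codes were improved in 2026 [10, 2, 14]. Zhang and Chen [16] then obtained a strict, perturbative improvement of the Ashikhmin–Litsyn rate bound [3] for qubit codes, at relative distances up to about $0.3153$. For the largest relative distance of a general qubit code, they quote Rains's bound $(3-\sqrt3)/4$ from [13].

### New results

**Theorem 1.** For all sufficiently large $n$, every graph $G$ on $n$ vertices satisfies
$$\kappa(G)<0.604\,n\qquad\text{and}\qquad\delta_{\rm loc}(G)<0.302\,n .$$

A *qubit code* of length $n$ is a subspace of $(\mathbb C^2)^{\otimes n}$ of dimension $K\ge2$. Let $\Pi$ be its orthogonal projector. The *distance* of the code is the least weight of a Pauli operator $e$ for which $\Pi e\Pi$ is not a multiple of $\Pi$. A pure state is *$k$-uniform* if all its $k$-qubit marginals are maximally mixed.

**Theorem 2.** For all sufficiently large $n$, every qubit code of length $n$ has distance less than $0.302n$, and every $k$-uniform pure state of $n$ qubits has $k<0.302n$.

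Both theorems follow from a statement about polynomials. For a real form $A(x,y)=\sum_wA_wx^{n-w}y^w$, define
$$B(x,y)=A\Big(\frac{x+3y}2,\frac{x-y}2\Big),\qquad S(x,y)=A\Big(\frac{x+3y}2,\frac{y-x}2\Big).\tag{1}$$
Let $B_w$ and $S_w$ be the corresponding coefficients.

**Theorem 3.** There is a constant $\delta_0<0.302$ such that the following holds for all sufficiently large $n$. If $A$, $B$ and $S$ have nonnegative coefficients, and $A_w\ge2B_w$ for all $w\le\delta_0n$, then $A=0$.

These results are asymptotic, and we do not compute how large $n$ must be.

### Method

Following Rains [13], we obtain linear relations among the coefficients from contour integrals and estimate them at saddle points. Rains's kernel is essentially $(t(1-t^2))^{-n/3}$. He found that using any fixed number of his relations does not improve the constant.

We change the kernel on the exponential scale, by moving a fixed fraction of its poles off the real axis. We also replace circles by Cassini ovals. With this kernel we no longer control the signs of the high-weight terms. Instead we prove that their total is exponentially smaller than that of the low-weight terms (Lemma 8).

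Bounding a high-weight part by a low-weight part through a functional equation is in the spirit of Hartman, Keller and Stoica [7]. For a different use of potential theory in linear programming bounds, see [14].

## 2. Theorems 1 and 2 follow from Theorem 3

**Proof of Theorem 2.** We use the enumerators of Shor–Laflamme [15] and Rains [12]. Put $\varrho=\Pi/K$ and $\tilde\varrho=Y^{\otimes n}\varrho^{T}Y^{\otimes n}$, where $Y$ is the Pauli matrix. Define
$$A_w=\sum_{\operatorname{wt}e=w}(\operatorname{tr}e\varrho)^2,$$
where $e$ ranges over $\{I,X,Y,Z\}^{\otimes n}$. Expanding $\varrho$ in the Pauli basis shows that the forms (1) have coefficients
$$B_w=\sum_{\operatorname{wt}e=w}\operatorname{tr}(e\varrho e\varrho),\qquad S_w=\sum_{\operatorname{wt}e=w}\operatorname{tr}(e\varrho e\tilde\varrho).$$
Each summand is the trace of a product of two positive semidefinite matrices, so it is nonnegative.

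If $\Pi e\Pi=\lambda\Pi$, then $e$ contributes $\lambda^2$ to $A_w$ and $\lambda^2/K$ to $B_w$. Thus $A_w=KB_w\ge2B_w$ for all $w$ below the distance. Since $A_0=1$, Theorem 3 shows that the distance is at most $\delta_0n$.

Now let $\psi=(|0\rangle\psi_0+|1\rangle\psi_1)/\sqrt2$ be $k$-uniform, with $k\ge1$. For a Pauli operator $e$ of weight less than $k$ on the last $n-1$ qubits,
$$\langle\psi_a|e|\psi_b\rangle=\delta_{ab}\,2^{1-n}\operatorname{tr}e .$$
So $\psi_0,\psi_1$ span a code of length $n-1$ and distance at least $k$. Hence $k\le\delta_0n$. ∎

**Proof of Theorem 1.** A circuit of $M[IAS(G)]$ is *transverse* if it contains at most one of the three columns belonging to each vertex. Let $d$ be the least size of a transverse circuit. By [5, Section 6], $\delta_{\rm loc}(G)=d-1$, and $\kappa(G)\le2d-1$ whenever $d<(n+1)/2$.

Encode a set containing at most one column for each vertex by $(x,z)\in\mathbb F_2^n\times\mathbb F_2^n$. Set $(x_v,z_v)=(0,0)$ if no column of $v$ is chosen. Set it to $(0,1)$, $(1,0)$ or $(1,1)$ if the column is chosen from $I$, $\mathsf A$ or $\mathsf A+I$, respectively. The chosen columns sum to $\mathsf Ax+z$. Thus $d$ is the least weight of a nonzero word of
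$$\mathcal C=\{(x,\mathsf Ax):x\in\mathbb F_2^n\},$$
where weight counts the vertices with $(x_v,z_v)\neq(0,0)$.

Since $\mathsf A$ is symmetric, the Pauli operators $e_c$ labelled by $c\in\mathcal C$ commute. The standard stabilizer construction [4] gives a pure state with density matrix $2^{-n}\sum_{c\in\mathcal C}\pm e_c$. This state is $(d-1)$-uniform, so $d-1\le\delta_0n$ by the preceding proof. Therefore $\delta_{\rm loc}(G)\le\delta_0n$, and $\kappa(G)\le2\delta_0n+1<0.604n$ for large $n$. ∎

## 3. The kernel

In Sections 3–5 we assume that $6000$ divides $n$. This assumption is removed at the end. Put
$$\hat t=\frac{1-t}{1+3t},\qquad\ell(t)=\frac{1+3t}2,\qquad\xi(r)=\frac{r\ell'(r)}{\ell(r)}=\frac{3r}{1+3r}.$$
The map $t\mapsto\hat t$ is an involution.

For a polynomial $a$ of degree at most $n$, let $a^\pm(t)=\ell(t)^na(\pm\hat t)$. Write
$$a_0(t)=A(1,t),\quad a_1(t)=B(1,t),\quad a_2(t)=S(1,t),\qquad a_j(t)=\sum_wa_{j,w}t^w .$$
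Then
$$\begin{aligned}
a_0^+(t)&=a_1(t),& a_1^+(t)&=a_0(t),& a_2^+(t)&=a_0(-t),\\
a_0^-(t)&=a_2(t),& a_1^-(t)&=a_2(-t),& a_2^-(t)&=a_1(-t).
\end{aligned}\tag{2}$$
Indeed, on forms the two operations are composition with $M$ and with $NM$, where $M=\frac12\left(\begin{smallmatrix}1&3\\1&-1\end{smallmatrix}\right)$ and $N=\operatorname{diag}(1,-1)$. We have $M^2=I$ and $MNM=-NMN$, and $n$ is even.

Fix the parameters
$$p=0.0065,\qquad\mu=0.223,$$
and define
$$f(t)=t^2(1-t^2)^2,\qquad P(t)=f(t)+\frac{p(1+p)^2}{(1+9p)^2}(1-9t^2)^2 .$$
Our kernel is
$$E(t)=f(t)^{-(1-\mu)n/6}\,P(t)^{-\mu n/6}.$$
It is an even rational function, positive on $(0,1)$, and $O(|t|^{-n})$ at infinity. The identities
$$\hat t(1-\hat t^2)=t(1-t^2)\ell(t)^{-3},\qquad1-9\hat t^2=-(1-9t^2)\ell(t)^{-3}$$
give
$$E(\pm\hat t)=\ell(t)^nE(t),\qquad\text{and hence}\qquad(aE)(\pm\hat t)=a^\pm(t)E(t).\tag{3}$$

Throughout, $s=t^2$. The polynomial $P$ vanishes at $\pm i\sqrt p$, and therefore at the images of these points under $t\mapsto\pm\hat t$. Thus
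$$P(t)=|\beta|^{-2}(s+p)(1-\beta s)(1-\bar\beta s),\qquad\beta=\Big(\frac{1+3i\sqrt p}{1-i\sqrt p}\Big)^2,$$
where
$$|\beta|=\frac{1+9p}{1+p}<1.06,\qquad\operatorname{Re}\beta=\frac{1-22p+9p^2}{(1+p)^2}.$$
In particular, the only poles of $E$ in $|t|<0.9$ are $0$ and $\pm i\sqrt p$.

Put $k_\nu=1-\mu+\mu\operatorname{Re}\beta^\nu$. Then $|k_\nu|\le1.06^\nu$ and, with errors below $10^{-7}$,
$$k_1=0.9657343,\quad k_2=0.8498301,\quad k_3=0.6915386,\quad k_4=0.5517910.\tag{4}$$

Define $\Phi$ by $|E|=e^{-n\Phi}$. It does not depend on $n$, and it is harmonic away from the poles of $E$. For $|t|<0.9$,
$$6\Phi(t)=(1-\mu)\log|s|+\mu\log|s+p|+\operatorname{Re}R(s)+\text{const},\qquad R(s)=-2\sum_{\nu\ge1}\frac{k_\nu s^\nu}{\nu}.\tag{5}$$
Finally, put $W(t)=\Phi(t)-\log\ell(|t|)$, and $\omega(r)=r\Phi'(r)$ for real $0<r<0.9$. By (3) and (5),
$$W(r)=\Phi(\hat r),\qquad3\omega(r)=1-\frac{\mu p}{r^2+p}-2\sum_{\nu\ge1}k_\nu r^{2\nu}.\tag{6}$$

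The following values are correct to within $10^{-6}$. They follow from (4), since the terms with $\nu\ge5$ contribute less than $2\cdot10^{-8}$.

| $r$ | $\mu p/(r^2+p)$ | $2\sum k_\nu r^{2\nu}$ | $3\omega(r)$ | $3\xi(r)$ |
|---|---|---|---|---|
| $0.14420$ | $0.0531076$ | $0.0409098$ | $0.905983$ | $0.905905$ |
| $0.14422$ | $0.0530964$ | $0.0409214$ | $0.905982$ | $0.905993$ |

We may therefore fix $r_*\in(0.1442,\,0.14422)$ with
$$\omega(r_*)=\xi(r_*)<0.302.\tag{7}$$
Note that $\hat r_*<0.6$. (For $\mu=0$, the equation $\omega=\xi$ gives Rains's constant $(3-\sqrt3)/4$.)

## 4. The contours

For $0<r\le0.6$, let
$$\Gamma_r=\{t:|t^2+p|=r^2+p\},$$
oriented counterclockwise. These are nested smooth Jordan curves, symmetric in both axes, and each encloses $0$ and $\pm i\sqrt p$. The curve $\Gamma_r$ meets the real axis at $\pm r$, and its points satisfy
$$r^2\le|t|^2\le r^2+2p\le0.373 .$$
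We parametrize its right half by
$$t^2=-p+(r^2+p)e^{i\varphi},\qquad-\pi\le\varphi\le\pi .$$
Write $\Gamma=\Gamma_{r_*}$. This curve lies in the disc $|t|<1/5$. The symbol $\oint$ always includes the factor $1/(2\pi i)$.

For a rational differential $\theta$, let $\theta^\pm$ be its pullback under $t\mapsto\pm\hat t$.

**Lemma 4.** Let $a$ be a polynomial of degree at most $n$. If all poles of $\theta$ on the Riemann sphere lie in $\{0,1,-1\}$, then
$$\oint_\Gamma aE\theta+\oint_\Gamma a^+E\theta^++\oint_\Gamma a^-E\theta^-=0 .$$
If $\theta$ has in addition a simple pole of residue $1$ at a point $\rho\in(r_*,1/5]$, then the sum equals $-a(\rho)E(\rho)$.

*Proof.* Let $D$ be the interior of $\Gamma$. Its image $\hat D$ lies in the disc with diameter $[1/2,3]$. So $D$, $\hat D$ and $-\hat D$ are disjoint, and their closures avoid $\rho$. Together they contain all poles of $E$, including $0$ and $\pm1$. The function $aE$ is regular at infinity. By (3), the three integrals are the sums of the residues of $aE\theta$ in these three domains. The sum of all residues on the sphere is zero. ∎

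We next compute how $\Phi$ varies along $\Gamma_r$. Put $U_\nu=\sum_{j=0}^\nu s^j\bar s^{\,\nu-j}$ and $q_\nu=2(k_{\nu+1}+pk_{\nu+2})$. Define
$$Q(s)=\sum_{\nu\ge0}q_\nu U_\nu=\frac{2(1-\mu)(1+p)}{|1-s|^2}+2\mu\operatorname{Re}\frac{\beta(1+p\beta)}{(1-\beta s)(1-\beta\bar s)}.\tag{8}$$
Since $\operatorname{Im}s^{\nu+1}=U_\nu\operatorname{Im}s$, along $\Gamma_r$ we have
$$\frac{d}{d\varphi}\operatorname{Re}R(s)=-\operatorname{Im}\big((s+p)R'(s)\big)=Q(s)(r^2+p)\sin\varphi .$$
Also $|s+p|$ is constant, and $\frac d{d\varphi}\log|s|=p(r^2+p)\sin\varphi/|s|^2$. So (5) gives, for every real $x$,
$$\frac{d\Phi}{d\varphi}-x\,\frac{d\log|t|}{d\varphi}=\frac{(r^2+p)\sin\varphi}{6|s|^2}\Big(|s|^2Q(s)-p(3x-1+\mu)\Big).\tag{9}$$

The parameters $p$ and $\mu$ were chosen to make the next inequality hold.

**Lemma 5.** If $0.1442\le r\le0.6$ and $t\in\Gamma_r$, then
$$|s|^2Q(s)>p\big(3\xi(|t|)-1+\mu\big).$$

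*Proof.* Put $m=|s|$, so that $0.02<m\le0.373$. The right side is $p\,g(m)$, where
$$g(m)=\frac{9\sqrt m}{1+3\sqrt m}-0.777 .$$
The function $g$ is concave. Its tangents at $m=(1/5)^2$ and $m=(7/45)^2$ give, respectively,
$$g(m)<8.8\,m,\qquad g(m)<13.4482\,m-0.14786 .\tag{10}$$

*Case 1: $m\ge0.04$.* We have $|\arg\beta|\le8\sqrt p<0.65$ and $|\arg(1+p\beta)|<0.01$. Since $|\beta s|<0.4$, each of $1-\beta s$ and $1-\beta\bar s$ has argument less than $0.42$ in absolute value. These four bounds sum to $1.5<\pi/2$, so the last term in (8) is positive. Hence
$$mQ(s)>\frac{1.554\,m}{(1+m)^2}\ge\frac{1.554\cdot0.04}{1.04^2}>0.0572=8.8\,p .$$
The first bound in (10) finishes this case.

*Case 2: $m\le0.04$.* By (4),
$$q_0>1.94251,\qquad1.7086<q_1<1.7087,\qquad0<q_2<1.391 .$$
Also $|q_\nu|\le2.02\cdot1.06^{\nu+1}$ and $|U_\nu|\le(\nu+1)m^\nu$, so
$$\sum_{\nu\ge3}|q_\nu U_\nu|\le11m^3\le0.44\,m^2 .$$
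The equation of $\Gamma_r$ gives
$$U_1=2\operatorname{Re}s=2r^2+\frac{r^4-m^2}p\ge0.1081-\frac{m^2}p .$$
Moreover $U_2=U_1^2-m^2\ge-m^2$. Therefore
$$Q(s)\ge q_0+0.1081q_1-\Big(\frac{q_1}p+q_2+0.44\Big)m^2\ge2.1272-265m^2 .$$
By the second bound in (10), it suffices to show that
$$h(m)=2.1272m^2-265m^4-0.0874133m+0.00096109$$
is positive on $[0.02,0.04]$. Exact evaluation gives
$$h(0.024)=5.1736\cdot10^{-7},\qquad h'(0.024)=3.886\cdot10^{-5},\qquad h'(0.04)=0.0149227 .$$
Since $h'$ is concave for $m>0$, it is positive on $[0.024,0.04]$, and so is $h$. On $[0.02,0.024]$ the function $h$ is convex, so $h(m)\ge h(0.024)-0.004\,h'(0.024)>0$. ∎

No further numerical estimates are needed. The next lemma collects the consequences that we use.

**Lemma 6.** There are numbers $0.1442<r_1<r_*<r_2<1/5$, $\delta<0.302$ and $c>0$ with the following properties, where $J=[r_1,\hat r_*]$.

(a) We have $\omega'<0$ on $J$, $\ \omega(r_1)=\delta=\xi(r_2)$, and $\omega(\hat r_*)=0$.

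(b) For $r\in J$ and $t$ on the right half of $\Gamma_r$,
$$\Phi(t)-\omega(r)\log|t|\ \ge\ \Phi(r)-\omega(r)\log r+c\varphi^2 .$$

(c) We have $W(t)>W(r_*)$ for all $t\in\Gamma\setminus\{\pm r_*\}$.

*Proof.* Taking $x=\xi(|t|)$ in (9) and using Lemma 5 gives $dW/d\varphi>0$ on $\Gamma$ for $0<\varphi<\pi$. Symmetry gives (c).

We have $\xi(|t|)\ge\xi(r)$ on $\Gamma_r$. By Lemma 5 and compactness, there is $\varepsilon>0$ such that the last factor in (9) is at least $\varepsilon$ whenever $r\in[0.1442,0.6]$ and $x\le\xi(r)+\varepsilon$. Call $r\in[0.1442,0.6]$ *good* if $\omega(r)\le\xi(r)+\varepsilon$. For good $r$, integrating (9) with $x=\omega(r)$ and using symmetry proves the inequality in (b), with a uniform $c$.

Let $r$ be good. The function $\Phi(t)-\omega(r)\log|t|$ is harmonic near $t=r$. Its gradient vanishes there, by the definition of $\omega$ and by symmetry under conjugation. The curve $\Gamma_r$ has a vertical tangent at $r$, so the inequality just proved makes the second vertical derivative positive. The second horizontal derivative, which equals $\omega'(r)/r$, is therefore negative. Thus $\omega'(r)<0$ at every good $r$.

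It follows that $\omega-\xi$ has negative derivative at every good point. It vanishes at $r_*$, so it stays nonpositive on $[r_*,0.6]$, and all these points are good. Choose $r_1<r_*$ so close to $r_*$ that all points of $[r_1,r_*]$ are good and $\delta:=\omega(r_1)<0.302$. This is possible by (7). Since $\delta>\xi(r_*)$, the number $r_2=\xi^{-1}(\delta)$ lies in $(r_*,1/5)$.

Finally, (7) says that $W'(r_*)=0$. Differentiating $W(r)=\Phi(\hat r)$ gives $\omega(\hat r_*)=0$. ∎

## 5. Proof of Theorem 3

From now on, $C$, $c$ and all implied constants are positive and independent of $n$, $A$, $w$ and $\rho$. Their values may change from line to line.

Call an integer $w\ge0$ *low* if $w\le\delta n$, and *high* otherwise. For low $w$, Lemma 6(a) gives a unique $\tau_w\in J$ with $\omega(\tau_w)=w/n$. Put
$$M_w=\tau_w^{\,w}E(\tau_w)>0 .$$
By Lemma 6(b),
$$|t^wE(t)|\le M_we^{-cn\varphi^2}\tag{11}$$
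on the right half of $\Gamma_{\tau_w}$. The same holds on the left half by symmetry.

### 5.1. Low weights

**Lemma 7.** Let $\psi$ be a fixed real rational function with no poles in $0<|t|<1$. Uniformly for low $w$, with $r=\tau_w$,
$$\oint_\Gamma t^wE(t)\psi(t)\frac{dt}t=\frac{M_w}{\sqrt{2\pi nr|\omega'(r)|}}\Big(\psi(r)+(-1)^w\psi(-r)+o(1)\Big).$$

*Proof.* Move the contour to $\Gamma_r$; no pole is crossed. Since $E$ is even, the integral equals
$$\frac1{2\pi i}\int_{-\pi}^{\pi}t^wE(t)\big(\psi(t)+(-1)^w\psi(-t)\big)\frac1t\frac{dt}{d\varphi}\,d\varphi .$$
At $\varphi=0$ we have $t^{-1}dt/d\varphi=i\lambda$, where $\lambda=(r^2+p)/(2r^2)$. Since $\omega(r)=w/n$, Taylor expansion near $\varphi=0$ gives
$$t^wE(t)=M_w\exp\Big(-\tfrac12nr|\omega'(r)|\lambda^2\varphi^2+O(n|\varphi|^3)\Big).$$
By (11), the range $|\varphi|>n^{-2/5}$ contributes $O(M_we^{-cn^{1/5}})$. On the remaining range $n|\varphi|^3=o(1)$, and the Gaussian integral gives the formula. All estimates are uniform because $J$ is compact and $\omega'<0$ on $J$. ∎

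### 5.2. High weights

Assume that all $a_{j,w}$ are nonnegative. Define
$$L=\sum_{j=0}^2\sum_{w\text{ low}}a_{j,w}M_w,\qquad H_j(r)=\sum_{w\text{ high}}a_{j,w}r^w,\qquad H=H_0+H_1+H_2,$$
and
$$T=\max_{t\in\Gamma}H(|t|)\,|E(t)| .$$

**Lemma 8.** For all sufficiently large $n$, we have $T\le e^{-cn}L$.

*Proof.* Put $E_*=E(\hat r_*)=e^{-nW(r_*)}$. Since $\omega\ge0$ on $J$, the function $E$ decreases on $J$. Thus $E\ge E_*$ on $J$.

*Step 1: a bound on the real axis.* We claim that
$$E_*H(\rho)\le C(T+nL)\,\ell(\rho)^n\qquad\text{for }r_2\le\rho\le1/5.\tag{12}$$
Fix $j$ and $\rho$, and apply Lemma 4 to $a_j$ and
$$\theta=\Big(\frac1{t-\rho}-\frac1t\Big)dt .$$
Möbius maps preserve simple poles and their residues, so
$$\theta^\pm=\Big(\frac1{t-z_\pm}-\frac1{t-1}\Big)dt,\qquad z_+=\hat\rho\in[\tfrac12,\hat r_*),\qquad z_-=\frac{1+\rho}{1-3\rho}>1 .$$
The lemma gives
$$a_j(\rho)E(\rho)+\oint_\Gamma a_jE\theta+\oint_\Gamma a_j^+E\theta^++\oint_\Gamma a_j^-E\theta^-=0.\tag{13}$$

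Expand the three integrals into monomials. By (2), the coefficients of $a_j,a_j^+,a_j^-$ are, up to sign, those of $a_0,a_1,a_2$ in some order. The poles of $\theta$ and $\theta^\pm$ stay a fixed distance from $\Gamma$, because $r_2>r_*$. So the high monomials contribute $O(T)$ to the integrals.

For a low monomial $t^w$, move the contour to some $\Gamma_r$ with $\tau_w-2/n\le r\le\tau_w$. In each integral, choose $r$ at distance at least $1/n$ from the relevant pole $z\in\{\rho,z_+,z_-\}$. On $\Gamma_r$ the triangle inequality gives $|t^2-z^2|\ge|r^2-z^2|$, and hence $|t-z|\ge c/n$.

Every point of $\Gamma_r$ is within $O(1/n)$ of $\Gamma_{\tau_w}$, and $\log|t^wE(t)|$ has gradient $O(n)$ on the annulus $0.1\le|t|\le0.7$. So (11) gives $|t^wE(t)|\le CM_w$ on $\Gamma_r$. Accounting for the poles crossed, we obtain
$$\begin{aligned}
\oint_\Gamma t^wE\theta&=O(nM_w)-\epsilon_w\,\rho^wE(\rho),\\
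\oint_\Gamma t^wE\theta^+&=O(nM_w)-\epsilon'_w\,\hat\rho^{\,w}E(\hat\rho),\\
\oint_\Gamma t^wE\theta^-&=O(nM_w).
\end{aligned}$$
Here $\epsilon_w,\epsilon_w'\in\{0,1\}$, and $\epsilon'_w=1$ only if $\hat\rho<\tau_w$. In that case
$$\hat\rho^{\,w}E(\hat\rho)\le\tau_w^{\,w}E(\hat\rho)\le M_w\,E(\hat\rho)/E_* .$$
Substituting in (13) gives
$$\Big(a_j(\rho)-\sum_{w\text{ low}}\epsilon_wa_{j,w}\rho^w\Big)E(\rho)\le C(T+nL)+L\,\frac{E(\hat\rho)}{E_*}.$$
The left side is at least $H_j(\rho)E(\rho)$. Since $E(\hat\rho)\ge E_*$, the right side is at most $C(T+nL)E(\hat\rho)/E_*$. Now use $E(\hat\rho)=\ell(\rho)^nE(\rho)$ and sum over $j$. This proves (12).

*Step 2: returning to the contour.* Let $t\in\Gamma$, and put $\rho=\max(|t|,r_2)\in[r_2,1/5]$. All exponents in $H$ exceed $\delta n$, so
$$H(|t|)\le(|t|/\rho)^{\delta n}H(\rho).$$
By the definition of $W$,
$$|E(t)|=E_*\,\ell(|t|)^{-n}e^{-n(W(t)-W(r_*))}.$$
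Combining these with (12) gives
$$H(|t|)\,|E(t)|\le C(T+nL)e^{-n\Delta(t)},$$
where
$$\Delta(t)=\big(W(t)-W(r_*)\big)+\int_{|t|}^{\rho}\big(\delta-\xi(u)\big)\frac{du}u .$$

By Lemma 6(c), the first term is nonnegative and vanishes only at $\pm r_*$. The integral is nonnegative because $\xi<\delta$ on $(0,r_2)$. It is positive at $t=\pm r_*$ because $r_*<r_2$. So the continuous function $\Delta$ has a positive minimum on $\Gamma$, independent of $n$. Hence
$$T\le Ce^{-cn}(T+nL).$$
For large $n$, absorbing the term in $T$ and decreasing $c$ proves the lemma. ∎

### 5.3. Conclusion

Suppose now also that $A_w\ge2B_w$ for every low $w$. Take
$$\theta=\Big(\frac{(1+t)^2}{t^2(1-t)^2}-\frac1{t(1+t)}\Big)dt .$$
This differential is regular at infinity, and its poles are $0$ and $\pm1$. Put
$$\chi(t)=\frac{(1+t)^2}{t(1-t)^2}=\frac1t+\sum_{\nu\ge0}4(\nu+1)t^\nu .$$
Direct substitution gives $\theta=\psi_0\,dt/t$, $\ \theta^+=\psi_1\,dt/t$ and $\theta^-=\psi_2\,dt/t$, where
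$$\psi_0=\chi-\frac1{1+t},\qquad\psi_1=-\chi+\frac{2t}{1-t^2},\qquad\psi_2=\frac{16t^3}{(1-t^2)^2}+\frac1{1-t}.$$

Each of $\psi_0$, $2\psi_0+\psi_1$ and $\psi_2$ has nonnegative Laurent coefficients on $0<|t|<1$, with positive coefficients at $t^0$ and $t^1$. So for each of these three functions $\psi$, both $\psi(r)+\psi(-r)$ and $\psi(r)-\psi(-r)$ have positive lower bounds on $J$.

Define the real numbers
$$F_{j,w}=\oint_\Gamma t^wE(t)\psi_j(t)\frac{dt}t .$$
By Lemma 7, for large $n$ and all low $w$,
$$\min\{F_{0,w},\ 2F_{0,w}+F_{1,w},\ F_{2,w}\}\ge\frac{cM_w}{\sqrt n}.$$
Since $A_w\ge2B_w$, it follows that
$$\begin{aligned}
A_wF_{0,w}+B_wF_{1,w}+S_wF_{2,w}
&=(A_w-2B_w)F_{0,w}+B_w(2F_{0,w}+F_{1,w})+S_wF_{2,w}\\
&\ge\frac{cM_w}{\sqrt n}(A_w-B_w+S_w)\\
&\ge\frac{cM_w}{3\sqrt n}(A_w+B_w+S_w).
\end{aligned}$$

Apply Lemma 4 to $a_0$ and $\theta$. The high monomials contribute $O(T)$, so Lemma 8 gives
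$$0=\sum_{j,w}a_{j,w}F_{j,w}\ \ge\ \frac{cL}{3\sqrt n}-CT\ \ge\ \Big(\frac c{3\sqrt n}-Ce^{-cn}\Big)L .$$
For large $n$ this forces $L=0$. Lemma 8 then gives $T=0$. All low and high coefficients therefore vanish, and $A=0$. This proves Theorem 3, with the constant $\delta$, when $6000\mid n$.

For general $n$, fix $\delta_0\in(\delta,0.302)$, and let $A$ satisfy the hypotheses of Theorem 3. Choose $0\le k<6000$ with $6000\mid n+k$, and multiply $A$ by $(x+y)^k$. By (1), this multiplies $B$ by $(x+y)^k$ and $S$ by $(2y)^k$. It therefore preserves nonnegativity and the inequalities $A_w\ge2B_w$ for $w\le\delta_0n$. For large $n$ we have $\delta(n+k)\le\delta_0n$, so the case already proved gives $A=0$. ∎

## References

[1] M. Aaltonen, A new upper bound on nonbinary block codes, *Discrete Math.* 83 (1990), 139–160.

[2] O. Alrabiah and V. Guruswami, Binary code rate bounds via classical–quantum channels, arXiv:2608.09347.

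[3] A. Ashikhmin and S. Litsyn, Upper bounds on the size of quantum codes, *IEEE Trans. Inform. Theory* 45 (1999), 1206–1215.

[4] A. R. Calderbank, E. M. Rains, P. W. Shor and N. J. A. Sloane, Quantum error correction via codes over GF(4), *IEEE Trans. Inform. Theory* 44 (1998), 1369–1387.

[5] R. Brijder and L. Traldi, Isotropic matroids III: Connectivity, arXiv:1602.03899.

[6] D. Cattanéo and S. Perdrix, Minimum degree up to local complementation: bounds, parameterized complexity, and exact algorithms, arXiv:1503.04702.

[7] T. Hartman, C. A. Keller and B. Stoica, Universal spectrum of 2d conformal field theory in the large $c$ limit, *J. High Energy Phys.* 09 (2014), 118.

[8] J. Javelle, M. Mhalla and S. Perdrix, On the minimum degree up to local complementation: bounds and complexity, arXiv:1204.4564.

[9] R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities, *IEEE Trans. Inform. Theory* 23 (1977), 157–166.

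[10] OpenAI, *Ten Advances in Mathematics and Theoretical Computer Science*, Chapter 2, 2026.

[11] E. M. Rains, Shadow bounds for self-dual codes, *IEEE Trans. Inform. Theory* 44 (1998), 134–139.

[12] E. M. Rains, Quantum shadow enumerators, *IEEE Trans. Inform. Theory* 45 (1999), 2361–2366.

[13] E. M. Rains, New asymptotic bounds for self-dual codes and lattices, *IEEE Trans. Inform. Theory* 49 (2003); arXiv:math/0104145.

[14] A. Salmon, The rate of the Delsarte bound for binary codes and spheres, arXiv:2610.21263.

[15] P. Shor and R. Laflamme, Quantum analog of the MacWilliams identities for classical coding theory, *Phys. Rev. Lett.* 78 (1997), 1600–1602.

[16] Y.-X. Zhang and J.-L. Chen, A spectral improvement of the Ashikhmin–Litsyn bound for quantum codes, arXiv:2611.35732. Also listed under the title "The first and second linear programming bounds for quantum codes and their spectral improvement".
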